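\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\O}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Curves of small span through $n$ points]
{Optimal thresholds for varieties with a curve of small span through $n$ general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\P^N$ be a nondegenerate variety of dimension $r+1$ on which $n$
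general points are joined by an irreducible curve spanning at most a $\P^q$,
where $q\ge n$. Pirio and Tr\'epreau proved that if the curves have degree $q$,
if $N$ has its largest possible value $\pi_{r,n}(q)$ and if $q\ne 2n-3$, then a
birational map takes the curves to the linear sections of a variety of minimal
degree.

We remove the hypothesis on the degree and replace maximality by optimal
inequalities. If $N$ exceeds an explicit second bound $\pi'_{r,n}(q)$, the curves
are the inverse images of the linear sections of a variety of minimal degree.
If $N>\pi_{r,n}(q-1)+1$, they are rational normal curves, even when $X$ is only
an analytic germ; this answers a question of Pirio and Tr\'epreau. Both
thresholds are sharp for all $r\ge1$, $n\ge2$ and $q\ge n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Covering families}

Throughout, $r\ge 1$ and $n\ge 2$, and $X\subset\P^N$ is an irreducible complex
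projective variety of dimension $r+1$ which spans $\P^N$.

\begin{definition}
An \emph{$n$-covering family} on $X$ is an irreducible locally closed subvariety
$\Si$ of the Hilbert scheme of $X$, whose members are integral curves, such that
$n$ general points of $X$ lie on a member. The \emph{degree} of $\Si$ is the
degree of its members. The \emph{span} of $\Si$ is the dimension of the linear
space $\langle C\rangle$ spanned by a general member $C$.
\end{definition}

We freely replace $\Si$ by a dense open subset. The span is at most the degree,
with equality exactly for families of rational normal curves. A bound on the span
puts no bound on the degree or on the genus.

A \emph{minimal variety} will be a nondegenerate irreducible variety
$X_0\subset\P^{r+n-1}$ of dimension $r+1$ and degree $n-1$. Its \emph{curve
sections} are its intersections with general subspaces $\P^{n-1}$.

\begin{definition}
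The family $\Si$ is \emph{of minimal type} if there are a minimal variety $X_0$
and a dominant rational map $\psi:X\dashrightarrow X_0$ such that the general
members of $\Si$ are the inverse images of the general curve sections of $X_0$.
It is \emph{standard} if moreover $\psi$ is birational.
\end{definition}

Pirio and Tr\'epreau \cite{PT} showed that an $n$-covering family of span $q$
forces $N\le\pi_{r,n}(q)$, where
\begin{equation}\label{pi}
\sum_{q\ge0}\bigl(\pi_{r,n}(q)+1\bigr)x^q=\frac1{(1-x)^2(1-x^{n-1})^r}.
\end{equation}
They write $\mathcal X_{r+1,n}(q)$ for the class of varieties with
$N=\pi_{r,n}(q)$ which are $n$-covered by rational normal curves of degree
$q\ge n-1$, and they show that curves of degree at most $q$ give the same class.
Their main theorem says that on such a variety the family is standard, except
possibly when $r\ge2$, $n\ge3$ and $q=2n-3$.

They ask whether it is enough to bound the span of the curves
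\cite[\S1.1, Property $1''$]{PT}. One may also ask how far $N$ can drop below its
maximum before the conclusion fails. We answer both questions.

\subsection{The second bound}

Put $h_r(q)=\pi_{r,n}(q)+1$. This is the number of $(m,\alpha)\in\N\times\N^r$
with $m+(n-1)|\alpha|\le q$, a description which also covers $r=0$ and $q<0$. Put
\[
u_r(q)=\sum_{l\ge0}h_{r-1}(q-ln),\qquad e=\max(2,2n-3).
\]
For $q\ge0$, let $\eps(q)=1$ if $n\ge3$ and $n$ divides $q+1$, and let
$\eps(q)=0$ otherwise. The \emph{second bound} $\pi'_{r,n}(q)$ is defined by
$\pi'_{1,n}(q)+1=u_1(q)+\eps(q)$ and, for $r\ge2$, by
\begin{equation}\label{piprime}
\sum_{q\ge0}\bigl(\pi'_{r,n}(q)+1\bigr)x^q
=\frac{1-x^{e+1}}{(1-x)^2(1-x^{n-1})^{r-1}(1-x^n)(1-x^e)}.
\end{equation}

\begin{lemma}\label{num}
Let $q\ge n$. Then $u_r(q)+\eps(q)\le\pi'_{r,n}(q)+1$. Moreover
$\pi'_{r,n}(q)\le\pi_{r,n}(q)$, with equality if and only if $r\ge2$, $n\ge3$ and
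$q=2n-3$.
\end{lemma}

\begin{proof}
We have $h_1(q)-u_1(q)=\sum_l\bigl[(q+1-l(n-1))^+-(q+1-ln)^+\bigr]$. The terms are
nonnegative, and the term of index $l$ equals $l$ if $ln\le q+1$. So the sum
exceeds $\eps(q)$, which settles the case $r=1$.

Let $r\ge2$. For every integer $c\ge1$,
\begin{equation}\label{floor}
\frac{1-x^{c+1}}{(1-x)^2(1-x^c)}=\sum_{m\ge0}\bigl(m+1+\lfloor m/c\rfloor\bigr)x^m .
\end{equation}
Hence $\pi'_{r,n}(q)+1\ge u_r(q)+\lfloor q/e\rfloor\ge u_r(q)+\eps(q)$. The
difference of the series \eqref{pi} and \eqref{piprime} is
\[
\frac{x}{(1-x)^r(1-x^2)^2}\quad(n=2),\qquad
\frac{x^{n-1}+x^n+\dots+x^{2n-4}}{(1-x^{n-1})^r(1-x^n)(1-x^{2n-3})}\quad(n\ge3).
\]
The first contains every $x^q$ with $q\ge1$. The second contains every $x^q$ with
$q\ge n-1$ and $q\not\equiv-1$ modulo $n-1$, and every $x^{2n-4}x^nx^{i(n-1)}$. It
does not contain $x^{2n-3}$.
\end{proof}

The gap between the two bounds is a positive proportion of the first. As
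$q\to\infty$, the ratio $\pi'_{r,n}(q)/\pi_{r,n}(q)$ tends to $(n-1)/n$ if $r=1$,
and to $(n-1)(e+1)/(ne)<1$ if $r\ge2$. For $r=2$ and $n=3$ the limit is $8/9$, and
the first values are:
\[
\begin{array}{c|ccccccc}
q&3&4&5&6&7&8&9\\ \hline
\pi_{2,3}(q)&7&13&19&29&39&54&69\\
\pi'_{2,3}(q)&7&11&17&26&35&47&63
\end{array}
\]

\subsection{Statement of the main results}

In the next three statements, $q\ge n$ and $\Si$ is an $n$-covering family of
span at most $q$ on $X\subset\P^N$.

\begin{theorem}\label{A}
If $N>\pi'_{r,n}(q)$, then $\Si$ is of minimal type. If in addition $\Si$ has
degree at most $q$, then it is standard.
\end{theorem}

\begin{theorem}\label{B}
If $N>\pi_{r,n}(q-1)+1$, then the general member of $\Si$ is a rational normal
curve of degree $q$.
\end{theorem}

\begin{corollary}\label{C}
If $N>\max\bigl(\pi'_{r,n}(q),\,\pi_{r,n}(q-1)+1\bigr)$, then $\Si$ is a standard
family of rational normal curves of degree $q$.
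\end{corollary}

Theorem \ref{B} and Corollary \ref{C} also hold for a germ of analytic submanifold
covered by analytic arcs. Algebraicity is then part of the conclusion; see
Theorem \ref{germ}.

Since $\pi_{r,n}(q)-\pi_{r,n}(q-1)\ge r+1$, Theorem \ref{B} applies when $N$ is
maximal. Thus \emph{for every $q\ge n$, including $q=2n-3$, Property $1''$ of
\cite{PT} defines the same class $\mathcal X_{r+1,n}(q)$.} The condition $q\ge n$
is needed when $n\ge3$, because the linear sections of any nondegenerate
$X\subset\P^{r+n-1}$ form an $n$-covering family of span $n-1$.

By Lemma \ref{num}, Corollary \ref{C} contains the main theorem of \cite{PT},
apart from the classical case $q=n-1$. The exceptional degree $2n-3$ of that
theorem is the one degree at which the two bounds coincide.

Neither threshold can be lowered.

\begin{theorem}\label{D}
Let $r\ge1$, $n\ge2$ and $q\ge n$.
\begin{enumerate}
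\item Some variety with $N=\pi'_{r,n}(q)$ carries an $n$-covering family of span
$q$ which is not of minimal type. If $r\ge2$, the family may be taken to consist
of rational normal curves and, when $q\ge e$, to be the only $n$-covering family
of span at most $q$ on the variety.
\item Some variety with $N=\pi_{r,n}(q-1)+1$ carries an $n$-covering family of
span $q$ and is not rationally connected.
\end{enumerate}
\end{theorem}

We do not classify the varieties which lie exactly on the second bound. For
$q=2n-3$ they include the special varieties of \cite{PT}.

\subsection{Relation with earlier work}

For $n=2$, the theorem of \cite{PT} is Bompiani's characterization of the Veronese
varieties \cite{Bo}. Tr\'epreau \cite{Tr} proved a version of it for germs, and
raised for $n=2$ the questions of non-maximal $N$ and of curves of bounded span
\cite[\S1.2 and \S2.4]{Tr}. Pirio and Russo \cite{PR1} extended the bound
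\eqref{pi} to arbitrary divisors and studied the case of equality. In \cite{PR2}
they related the class $\mathcal X_{r+1,3}(3)$ to Jordan algebras of rank three.
The classification theorems of \cite{PT,PR1,PR2} assume both that $N$ is maximal
and that the degree of the curves is given. The number $\pi'_{r,n}(q)$ plays here
the part of the second bound of Eisenbud and Harris in Castelnuovo theory
\cite{Ha}.

\subsection{Remarks on the method}

We use neither Bompiani's theorem nor the results of \cite{PT}. We do take from
\cite{PT} the plan of finding hypersurfaces which are themselves $n$-covered by
curves of the family, and of putting them in a linear system. The use of rational
connectedness for the second step is as in \cite{PR1}. The hypersurfaces are
obtained here from a weighted degeneration at a general point, in place of
osculating projections.

Lemma \ref{diff} is an instance of differentiation with respect to parameters, as
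in \cite{EKL}. Lemma \ref{vosper} is a known linear form of Vosper's theorem; see
\cite{BSZ}. The curves of Section \ref{ex1} solve a differential system of a kind
familiar in the local theory of ordinary differential equations; see \cite{DM,KT}.

In the proofs, \emph{general} means outside a countable union of proper closed
analytic subsets.

\section{Functions vanishing along a moving curve}

\subsection{Introduction}

This section is local. We filter the linear forms by their order of vanishing along
a general curve of the family, and let the infinitesimal deformations of the curve
act on the graded space. This gives the bound \eqref{pi} and two refinements. One
of them leads to Theorem \ref{B}.

\subsection{Local families; notation}

A \emph{local family} consists of a disc $\Delta\subset\C$, a connected complex
manifold $\Lambda$, a holomorphic map $S:\Delta\times\Lambda\to\C^r$, and a
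connected open set $U\subset\C\times\C^r$, with coordinates $(t,s)$, which
contains the arcs $C_\la=\{s=S(t,\la)\}$. The first derivatives of $S$ with respect
to $\la$ span a space $\cN_\la\subset\O(\Delta)^r$ of normal fields along $C_\la$.

A subspace of $\O(\Delta)^r$ \emph{interpolates} if evaluation at $n$ general
points maps it onto $(\C^r)^n$. The local family is \emph{$n$-covering} if
$\cN_\la$ interpolates for general $\la$. By Sard's theorem, this means that the
set of $n$-tuples lying on an arc has nonempty interior in $U^n$. For a
finite-dimensional space $V\subset\O(U)$ we put
\[
q(V)=\max_\la\,\dim V|_{C_\la}-1 .
\]
The maximum is attained for general $\la$.

An $n$-covering family $\Si$ on $X$ gives a local family near a general pointed
member $(C,p)$, with $\Lambda$ open in $\Si$. It is $n$-covering, because the
variety of $n$-pointed members is irreducible and dominates $X^n$. Sections of line
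bundles on $X$ are viewed as functions on $U$. The linear forms give a space $V$ of
dimension $N+1$, and $q(V)$ is the span of $\Si$.

We write $K$ for the field of meromorphic functions on $\Delta$. The following fact
comes from the nonvanishing of the Wronskian, by induction on the number of points.

\smallskip
\noindent$(*)$ \emph{If $B\subset\O(\Delta)$ has dimension at most $q+1$, a nonzero
element of $B$ has at most $q$ zeros, counted with multiplicity, in a general
finite subset of $\Delta$.}

\subsection{Three estimates}

Fix an $n$-covering local family, a space $V$ and a general $\la$, and write
$\cN=\cN_\la$. Let $F^k\subset V$ consist of the functions vanishing to order at
least $k$ along $C_\la$. Expansion in $y=s-S(t,\la)$ identifies $V_k=F^k/F^{k+1}$
with a space of forms of degree $k$ in $y_1,\dots,y_r$, with coefficients in
$\O(\Delta)$. We have $V_0=V|_{C_\la}$ and $\dim V=\sum_k\dim V_k$. For $\xi\in\cN$
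put $\partial_\xi=\sum_i\xi_i(t)\,\partial/\partial y_i$.

\begin{lemma}\label{diff}
For $\xi\in\cN$ and $k\ge1$ we have $\partial_\xi V_k\subset V_{k-1}$.
\end{lemma}

\begin{proof}
Near the general point $\la$, the spaces $F^k$ form a holomorphic vector bundle. So
an element of $F^k$ extends to a holomorphic family
\[
f_\la=\phi_\la\bigl(t,s-S(t,\la)\bigr)+O\bigl(|s-S(t,\la)|^{k+1}\bigr)
\]
of elements of $V$, where $\phi_\la$ is a form of degree $k$. Differentiate with
respect to $\la$ in a direction which gives $\xi$. The result belongs to $V$ and
equals $-\partial_\xi\phi_\la+O(|y|^k)$.
\end{proof}

\begin{proposition}\label{est}
Let $q\ge q(V)$.
\begin{enumerate}
\item We have $\dim V\le h_r(q)$, and $V_k=0$ if $k(n-1)>q$.
\item If at each point of $\Delta$ some nonzero element of $\cN$ vanishes to order
at least $n$, then $\dim V\le u_r(q)$.
\item If $q\ge n$ and no nonzero element of $V_1$ vanishes at $q+1-n$ general
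points of $\Delta$, then $\dim V\le h_r(q-1)+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a sequence of general points $t_1,t_2,\dots$ of $\Delta$. Let
$V_{k,m}\subset V_k$ consist of the forms whose coefficients vanish at
$t_1,\dots,t_m$, and let $\rho_{k,m}$ be the dimension of its span over $K$.
Evaluation at $t_{m+1}$ shows that $\dim V_{k,m}-\dim V_{k,m+1}\le\rho_{k,m}$.
Hence $\dim V\le\sum_{k,m}\rho_{k,m}$. Also $\rho_{k,m}$ is at most the number of
$\alpha\in\N^r$ with $|\alpha|=k$.

The fields in $\cN$ which vanish at $n-1$ given general points span $K^r$, since
$\cN$ interpolates. For each nonzero $\phi\in V_k$ with $k\ge1$, one of them
therefore satisfies $\partial_\xi\phi\ne0$. In this way we lower the degree of
$\phi$ by one, keep its zeros, and gain $n-1$ new general zeros.

(1) Do this $k$ times, starting from a nonzero element of $V_{k,m}$. We get a
nonzero element of $V_0$ with $m+k(n-1)$ general zeros. By $(*)$, $V_{k,m}=0$ unless
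$m+k(n-1)\le q$. Both assertions follow.

(2) Let $l=q+1-m-k(n-1)$, and suppose $1\le l\le k$. For $1\le i\le l$ choose a
nonzero $\eta_i\in\cN$ vanishing to order at least $n$ at $t_{m+i}$. The operator
$\partial_{\eta_1}\cdots\partial_{\eta_l}$ kills $V_{k,m}$. Otherwise, $k-l$ further
steps would give a nonzero element of $V_0$ with $m+ln+(k-l)(n-1)=q+1$ zeros,
against $(*)$. Over $K$ this operator is the transpose of multiplication by a
nonzero form, so it maps forms of degree $k$ onto forms of degree $k-l$. Thus
$\rho_{k,m}$ is at most the number of $\alpha$ with $|\alpha|=k$ and $\alpha_r<l$.
This also holds for $l>k$, trivially, and for $l\le0$, by (1). So $\dim V$ is at
most the number of $(m,\alpha)$ with $m+(n-1)|\alpha|+\alpha_r\le q$, which is
$u_r(q)$.

(3) If $k\ge1$ and $V_{k,m}\ne0$, then $k-1$ steps give a nonzero element of $V_1$
with $m+(k-1)(n-1)$ general zeros. By hypothesis this number is at most $q-n$, so
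$m+k(n-1)\le q-1$. Finally $\dim V_0\le q+1$, whereas the pairs $(m,0)$ contribute
$q$ to $h_r(q-1)$.
\end{proof}

\begin{remark}\label{finite}
Let $W\ne0$ be a space of sections of a line bundle on $X$, with
$\dim W>h_{r-1}(q(W))$. Then the rational map defined by $W$ is generically finite.
Indeed its image is $n$-covered by the images of the curves, and (1) applies there.
\end{remark}

\subsection{A criterion for rational normal curves}

\begin{lemma}\label{vosper}
Let $E,B\subset K$ be finite-dimensional complex subspaces, with $\dim E\ge2$ and
$\dim B=b\ge1$. If the span $EB$ of the products has dimension at most
$\dim E+b-1$, then $B$ has a basis $g,gf,\dots,gf^{b-1}$.
\end{lemma}

\begin{proof}
Replacing $E$ by the subspace of its elements which vanish at a general point lowers
$\dim E$ by one and $\dim EB$ by at least one. So we may assume $\dim E=2$ and,
after rescaling, $E=\langle1,f\rangle$. We argue by induction on $b$, for this $f$.
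The case $b=1$ is clear. As $f$ is not constant, $fB\ne B$. Hence $B'=B\cap f^{-1}B$
has dimension $b-1$, and $B'+fB'\subset B$. By induction
$B'=\langle g,\dots,gf^{b-2}\rangle$, and then $B=B'+fB'$.
\end{proof}

We shall use the general position theorem \cite[III.1]{ACGH}: a general hyperplane
section of a nondegenerate integral curve in $\P^q$ is reduced, and any $q$ of its
points are linearly independent.

\begin{lemma}\label{key}
Let $\cN\subset\O(\Delta)^r$ interpolate. Let $A$ be a finite-dimensional space of
linear forms in $r$ variables with coefficients in $\O(\Delta)$. Let
$B\subset\O(\Delta)$ have dimension $q+1\ge n+1$ and contain $\phi(\xi)$ for all
$\phi\in A$ and $\xi\in\cN$. Suppose that any $q+1-n$ points of $\Delta$ are zeros
of some nonzero element of $A$. Then the arc $\Gamma\subset\P^q$ defined by $B$ lies
on a rational normal curve.
\end{lemma}

\begin{proof}
First let $q=n$. A basis of $A$ is dependent at each point, hence dependent over
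$K$. Choose a nontrivial relation $\sum_{i=0}^l a_i\phi_i=0$, with $a_i\in K$, with
$\phi_0,\dots,\phi_l\in A$ independent over $\C$, and with $l$ minimal. Then $l\ge1$
and $\phi_1,\dots,\phi_l$ are independent over $K$. The $a_i$ are independent over
$\C$: an identity such as $a_l=\sum_{i<l}c_ia_i$ would give the shorter relation
$\sum_{i<l}a_i(\phi_i+c_i\phi_l)=0$. Let $E$ be their span.

The map $\cN\to B^{l+1}$, $\xi\mapsto(\phi_i(\xi))_i$, has rank at least $ln$, as one
sees by evaluating $\phi_1(\xi),\dots,\phi_l(\xi)$ at $n$ general points. Its image
lies in the kernel of the surjection $B^{l+1}\to EB$, $(b_i)\mapsto\sum a_ib_i$.
Therefore
\[
\dim EB\le(l+1)(n+1)-ln=\dim E+\dim B-1,
\]
and Lemma \ref{vosper} applies.

Now let $q>n$. The subspaces of $A$ and $B$ which vanish at a general point satisfy
the hypotheses with $q-1$ in place of $q$. By induction, each general point of
$\Gamma$ is the vertex of a cone containing $\Gamma$, over a rational normal curve
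of degree $q-1\ge2$. Two such cones with distinct vertices are distinct irreducible
surfaces, so $\Gamma$ lies on an irreducible algebraic curve. By the general position
theorem, projection from a general point of this curve is birational onto its image.
So the curve has degree $q$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

We prove the following stronger statement.

\begin{theorem}\label{germ}
Let $U$ carry an $n$-covering local family and be embedded in $\P^N$ as a
nondegenerate, locally closed complex submanifold. Suppose that every arc spans at
most a $\P^q$, that $q\ge n$, and that $N>\pi_{r,n}(q-1)+1$. Then the general arc
lies on a rational normal curve of degree $q$. The Zariski closure $X$ of $U$ has
dimension $r+1$, and these curves belong to an $n$-covering family on $X$.
\end{theorem}

\begin{proof}
Let $V$ be the space of linear forms, so that $\dim V>h_r(q-1)+1$. By Proposition
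\ref{est}(1), $q(V)=q$. By Proposition \ref{est}(3), $q+1-n$ general points are zeros
of a nonzero element of $V_1$. This is a closed condition on the points, so it holds
for all of them. By Lemma \ref{diff}, Lemma \ref{key} applies to $A=V_1$ and $B=V_0$.
This gives the first assertion.

Let $V^{(d)}$ be the space of restrictions to $U$ of the forms of degree $d$. We now
have $q(V^{(d)})\le dq$, so $\dim V^{(d)}\le h_r(dq)=O(d^{r+1})$. Hence
$\dim X=r+1$. The rational normal curve containing $C_\la$ is cut out by the quadrics
through $C_\la$, so it depends holomorphically on $\la$ outside a proper analytic
subset of $\Lambda$. The Zariski closure of the set of these curves, in the variety of
rational normal curves of $X$, is the required family.
\end{proof}

\section{Integral hypersurfaces}

\subsection{Introduction}

In this section and the next, $q\ge n$, the family $\Si$ has span at most $q$, and the
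space $V$ of linear forms satisfies
\begin{equation}\label{hyp}
\dim V>\pi'_{r,n}(q)+1\ge u_r(q)+\eps(q).
\end{equation}
We construct, along a general member, hypersurfaces which are $n$-covered by members of
$\Si$. The construction goes term by term. An obstruction would degenerate $\Si$ to a
polynomial model, in which a count of monomials contradicts \eqref{hyp}.

\subsection{Normalized parameters}

At a general $\la\in\Si$ the map $T_\la\Si\to\cN_\la$ is injective, since distinct
parameters give distinct curves. By \eqref{hyp} and Proposition \ref{est}(2), for
general $(\la,t)$ no nonzero element of $\cN_\la$ vanishes to order $n$ at $t$. As
$\dim\cN_\la\ge rn$, taking jets of order $n-1$ at $t$ is an isomorphism
$T_\la\Si\to\C^{rn}$.

Fix a general pointed member $(C,p)$, and any coordinates $(t,s)$ centred at $p$ in
which $C=\{s=0\}$. By the above, the members near $C$ are given by
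\begin{equation}\label{normal}
s_i=S_i(t,\la)=P_i+O(t^n),\qquad P_i=\sum_{j=0}^{n-1}\la_{ij}t^j,\qquad S(t,0)=0,
\end{equation}
and the $\la_{ij}$ are coordinates on $\Si$ at $C$. A prime denotes the components of
index $i<r$, as in $s'$, $S'$, $P'$, $\la'$. We write $\la_r=(\la_{rj})_j$, so that
$\la=(\la',\la_r)$.

\begin{definition}\label{integral}
An irreducible algebraic hypersurface $Y\subset X$ is \emph{integral at $(C,p)$} if,
for some such choice of coordinates, $Y$ contains the germ $\{s_r=0\}$ and
$S_r(t,\la',0)=0$. The tangent space of this germ at $p$ is its \emph{direction}.
\end{definition}

\begin{proposition}\label{exist}
For general $(C,p)$, every hyperplane of $T_pX$ containing $T_pC$ is the direction of
a hypersurface integral at $(C,p)$.
\end{proposition}

For $r=1$ we take $Y=C$. In the rest of the section $r\ge2$, and the coordinates are
chosen so that the given hyperplane is $ds_r=0$.

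Let $V^{(d)}$ be the space of restrictions to $X$ of the polynomials of degree at most
$d$, in an affine chart containing $p$; thus $V^{(1)}=V$. Put $m=q(V^{(d)})+1$. Since
$(C,p)$ is general, $V^{(d)}|_C$ has dimension $m$ and its Wronskian does not vanish
at $p$. Hence all the functions $F=f(t,S(t,\la))$, for $f\in V^{(d)}$, satisfy one
equation
\begin{equation}\label{ode}
\partial_t^mF+\sum_{j<m}a_j(t,\la)\,\partial_t^jF=0,
\end{equation}
with coefficients holomorphic at the origin.

\subsection{A polynomial model}

Choose $w_1,\dots,w_{r-1}$ in the open interval $(n-1,n)$, such that
$1,w_1,\dots,w_{r-1}$ are linearly independent over $\Q$. Give $t$ the weight $1$. For
$i<r$, give $s_i$ the weight $w_i$ and $\la_{ij}$ the weight $w_i-j$. These weights are
positive, and $P_i$ is homogeneous of weight $w_i$. Put $\mu_i=\la_{i,n-1}$. Monomials
are allowed a constant coefficient.

\begin{lemma}\label{model}
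Let $R\in t^n\C[t,\la']$ be nonzero and homogeneous of weight $b$, and put
\[
W_R=\{f\in\C[t,s]\ :\ \deg_tf(t,P',P_r+R)\le q\}.
\]
\begin{enumerate}
\item If $\dim W_R>\pi'_{r,n}(q)+1$, there is a monomial $g\in\C[t,s']$ of weight $b$
such that $\deg_t\bigl(R-g(t,P')\bigr)<n$.
\item If $R=\mu_1^kt^n$ with $k(n-1)=e+1$, then $\dim W_R=\pi'_{r,n}(q)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\C[t^{\pm1},s]$ put $\delta(f)=\deg_tf(t,P',P_r+R)$. By the independence of
the weights, $R$ has at most one term of the form $c\,t^d\mu'^{\alpha}$. Put
$g=c\,t^{d-(n-1)|\alpha|}s'^{\alpha}$ if there is one, and $g=0$ otherwise. Then $g$ is
a Laurent monomial of weight $b$, and $R-g(t,P')$ has no term in $t$ and $\mu'$ alone.

Put $z=s_r-g$. It is sent to $P_r+R-g(t,P')$, so $\delta(z)\ge n-1$. The leading
coefficient in $t$ of this expression involves a variable other than
$\mu_1,\dots,\mu_{r-1}$. So the leading terms of the images of $t,s_1,\dots,s_{r-1},z$
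are algebraically independent. Consequently $\delta$ is the weighted degree on
$\C[t^{\pm1},s',z]$ in which $t$, $s_i$, $z$ have degrees $1$, $n-1$, $\delta(z)$.

\emph{First case: $\delta(z)\ge n$.} If $f\in\C[t,s]$ has degree $l$ in $s_r$, with
leading coefficient $f_l\in\C[t,s']$, then $f_l$ is also the coefficient of $z^l$. So
$\delta(f)\ge\delta(f_l)+ln$. It follows that
$\dim W_R\le\sum_lh_{r-1}(q-ln)=u_r(q)$, which the hypothesis of (1) excludes.

\emph{Second case: $\delta(z)=n-1$.} Then $\deg_t(R-g(t,P'))<n$ and $g\ne0$. If $g$ is
a polynomial, the conclusion of (1) holds. Otherwise
\[
g=c\,t^{-j}s'^{\alpha},\qquad j\ge1,\qquad k=|\alpha|,\qquad d=k(n-1)-j\ge n.
\]
In particular $k(n-1)>n$, so the integer $e'=k(n-1)-1$ is at least $e$. Put
\[
Z=t^jz=t^js_r-c\,s'^{\alpha},\qquad a=\delta(Z)=n-1+j\ge n .
\]
The ring $\C[s']$ is free over $\C[s'^\alpha]$, with basis the monomials $s'^\beta$ not
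divisible by $s'^\alpha$. Also $\C[t,s'^\alpha,s_r]=\C[t,Z,s_r]$. So the products
$t^is'^\beta Z^ls_r^m$, for these $\beta$, form a basis of $\C[t,s]$. Their parts of
highest degree in $(t,s',z)$ are the monomials $t^is'^\beta(t^jz)^lg^m$, no two of which
are proportional. Hence $W_R$ is spanned by the basis elements that it contains, and
$\dim W_R$ is the coefficient of $x^q$ in
\begin{equation}\label{series}
\frac{1-x^{k(n-1)}}{(1-x^{n-1})^{r-1}}\cdot\frac1{(1-x)^2(1-x^a)(1-x^d)} .
\end{equation}

The first factor has nonnegative coefficients, because $r\ge2$. The coefficient of
$x^\nu$ in the second is $\sum_{l,m}(\nu+1-la-md)^+$, a convex symmetric function of
$(a,d)$. We have $a,d\ge n$ and $a+d=n+e'$. So no coefficient of \eqref{series}
decreases when $(a,d)$ is replaced by $(e',n)$. This replacement gives the series
\eqref{piprime} with $e'$ in place of $e$. By \eqref{floor}, no coefficient decreases
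when $e'$ is then replaced by $e$. Thus $\dim W_R\le\pi'_{r,n}(q)+1$, and (1) is proved.

In (2) we are in the second case, with $j=e+1-n\ge1$ and $(a,d)=(e,n)$. Then
\eqref{series} equals \eqref{piprime}.
\end{proof}

\subsection{Formal integration}

The \emph{weight} of a nonzero formal series is the least weight of its terms, and its
\emph{initial form} is the sum of the terms of that weight. The zero series has infinite
weight.

Consider series $G\in\C[[t,s']]$ with $G(t,0)=0$ and without linear term. Replace $s_r$
by $s_r-G$, and subtract from $\la_{rj}$ the coefficient of $t^j$ in $G(t,P')$. This
formal change of coordinates and parameters preserves the shape of \eqref{normal} and
\eqref{ode}. Let $D_G\in\C[[t,\la']]$ be the series $S_r(t,\la',0)$ computed after the
change. It is divisible by $t^n$ and vanishes for $\la'=0$. It depends continuously on
$G$ for the adic topologies.

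\begin{lemma}\label{formal}
There is such a series $G$ with $D_G=0$.
\end{lemma}

\begin{proof}
Suppose that $D_G$ has finite weight $b$. We claim that $D_{G+g}$ has weight greater than
$b$, for some monomial $g\in\C[t,s']$ of weight $b$. Every term of $D_G$ contains $t^n$
and some $\la_{ij}$, so $b>n$ and $b$ is irrational. Such a $g$ is therefore neither
linear nor a power of $t$, and $G+g$ is again allowed. The weights of monomials form a
closed discrete set. So, starting from $G=0$, the claim produces a finite or convergent
sequence whose limit proves the lemma.

To prove the claim we change coordinates so that $G=0$. Let $R$ be the initial form of
$D_0$. Give $s_r$ the weight $b$, and $\la_{rj}$ the weight $b-j>0$. For $i<r$, the terms
of $S_i-P_i$ have weight greater than $n$, so $S_i$ has initial form $P_i$. A term of
$S_r-P_r$ which contains some $\la_{rj}$ has weight at least $n+b-j>b$, and the other
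terms make up $D_0$. So $S_r$ has initial form $P_r+R$.

Let $f\in V$ have weight $w$ and initial form $f_0\in\C[t,s]$. The series $f(t,S)$ has no
term of weight less than $w$, and its part of weight $w$ is $f_0(t,P',P_r+R)$. Apply
\eqref{ode}, with $m=q(V)+1\le q+1$. Taking the terms of weight $w-m$ gives
\[
\partial_t^m\,f_0(t,P',P_r+R)=0 .
\]
Thus $f_0\in W_R$. The initial forms of the elements of $V$ span a space of dimension
$\dim V$. So, by \eqref{hyp}, Lemma \ref{model}(1) applies and provides a monomial $g$.

The series $D_g$ is obtained from $S_r-g(t,S')$ by substituting for $\la_{rj}$ the
coefficient of $t^j$ in $g(t,P')$, which is homogeneous of weight $b-j$. So $D_g$ has
weight at least $b$, and its part of weight $b$ comes from $P_r+R-g(t,P')$. This part has
degree less than $n$ in $t$ and is divisible by $t^n$. Hence it is zero.
\end{proof}

\subsection{End of the proof of Proposition \ref{exist}}

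Take $G$ as in Lemma \ref{formal}. For a polynomial function $f$ on $X$ near $p$, put
$\iota f=f(t,s',G)\in\C[[t,s']]$. The kernel of $\iota$ is a prime ideal. Let $Y\subset X$
be the irreducible subvariety which it defines.

Let $\kappa$ be the degree of $\Si$, so that $q(V^{(d)})\le d\kappa$. Let $f\in V^{(d)}$,
and suppose that $\iota f$ is nonzero, with lowest homogeneous part $f_\nu$ of ordinary
degree $\nu$. In the parameters attached to $G$, set $\la_r=0$, and $\la_{i0}=0$ for
$i<r$. Since $D_G=0$, we then have
\[
f(t,S)=(\iota f)(t,S')=f_\nu(1,\la_{11},\dots,\la_{r-1,1})\,t^\nu+O(t^{\nu+1}).
\]
This is a nonzero solution of a monic equation \eqref{ode} of order at most $d\kappa+1$.
Hence $\nu\le d\kappa$. It follows that $\dim\iota(V^{(d)})\le\binom{d\kappa+r}{r}$ for all
$d$, and so $\dim Y\le r$.

In particular $f(t,s',G)=0$ for some nonzero convergent $f$. This equation has finitely
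many formal solutions without constant term, since each gives a prime factor of $f$. By
Artin's theorem \cite{Ar}, a formal solution of an analytic equation is an adic limit of
convergent solutions. So $G$ converges. Then $Y$ contains the germ $\{s_r=G\}$ and has
dimension $r$, and the coordinates $(t,s',s_r-G)$ satisfy Definition \ref{integral}. The
direction is $ds_r=0$, because $G$ has no linear term.\qed

\section{The map to a minimal variety}

\subsection{Introduction}

We find a projection of $X$ on which a general curve meets an integral hypersurface in
exactly $n-1$ points. On this projection the curves are rational, and a linear system
containing integral hypersurfaces gives the required map. For $W\subset V$, we write
$W(-Y)$ for the subspace of $W$ which vanishes on $Y$.

\subsection{Two properties of integral hypersurfaces}

\begin{lemma}\label{two}
Let $Y$ be integral at $(C,p)$.
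\begin{enumerate}
\item For every $W\subset V$ we have $\dim W-\dim W(-Y)\le h_{r-1}(q(W))$.
\item Let $a_1,\dots,a_{n-1}$ be distinct points of $C$ near $p$. Every dense open subset
of $\Si$ contains a sequence of curves $C'$ tending to $C$, with points $x_i\in C'\cap Y$
tending to $a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for $r=1$. For $r\ge2$, the curves with $\la_r=0$ form a local family in
the germ $\{s_r=0\}$. Its normal fields have arbitrary jets of order $n-1$ at $t=0$. By
divided differences, they take arbitrary values at $n$ distinct points near $0$. So
Proposition \ref{est}(1) applies to $W|_Y$.

(2) We can write $S_r=\sum_{j<n}\la_{rj}\theta_j(t,\la)$ with $\theta_j=t^j+O(t^n)$.
Choose $c\in\C^n\setminus\{0\}$ such that $\sum_jc_j\theta_j(t,0)$ vanishes at the $n-1$
points $a_i$. This function is not identically zero. Let $\la$ tend to $0$ within the
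given open set, in such a way that $[\la_r]$ tends to $[c]$ in $\P^{n-1}$. By Hurwitz's
theorem, $S_r(\cdot,\la)$ has zeros tending to each $a_i$.
\end{proof}

\subsection{Choice of a projection}

Put $v(m)=u_r(m)+\eps(m)$ for $m\ge0$. This function is nondecreasing, and
\[
v(m)=h_{r-1}(m)+v(m-n)\qquad(m\ge n).
\]
For $0\le m\le n-1$ we have $v(m)=h_r(m)$, except when $(n,m)=(2,1)$.

Among the nonzero subspaces $V'\subset V$ with $\dim V'>v(q(V'))$, choose one for which
$q'=q(V')$ is least. There is such a subspace by \eqref{hyp}. By Remark \ref{finite}, it
defines a generically finite map $\varphi:X\dashrightarrow X'$ onto its image. The images of
the general members of $\Si$ form an $n$-covering family $\Si'$ of span $q'$ on $X'$.

By Proposition \ref{est}(1), either $q'\ge n$, or $n=2$ and $q'=1$. In the second case
$X'=\P^{r+1}$ and $\Si'$ is the family of lines.

Suppose that $q'\ge n$, and let $Y$ be an integral hypersurface. If
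$q(V'(-Y))\le q'-n$, then Lemma \ref{two}(1) and the choice of $V'$ give
\[
\dim V'\le h_{r-1}(q')+v(q'-n)=v(q'),
\]
which is false. So $V'(-Y)$ restricts to a space of dimension at least $q'-n+2$ on a
general curve. In other words,
\begin{equation}\label{meet}
\dim\bigl(\langle\varphi(Y)\rangle\cap\langle C'\rangle\bigr)\le n-2
\end{equation}
for all $C'$ in a dense open subset of $\Si'$, which may depend on $Y$.

The maps $\varphi$ and $\Si\dashrightarrow\Si'$ are dominant and generically finite. At a
general $(C,p)$ they therefore identify the two local families. So they take integral
hypersurfaces to integral hypersurfaces.

\subsection{Construction of a linear system on $X'$}

\begin{proposition}\label{system}
There is a dominant rational map from $X'$ to a minimal variety which takes the general
members of $\Si'$ onto the general curve sections.
\end{proposition}

\begin{proof}
We may assume $q'\ge n$. In this proof $(C,p)$ is a general pointed member of $\Si'$. We
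have just seen that in every direction there is a hypersurface $Y\subset X'$, integral at
$(C,p)$, whose span meets that of a general $C'\in\Si'$ in dimension at most $n-2$.

Let $\wt X\to X'$ be a resolution which is an isomorphism over the smooth locus, and let
$\wt Y$ be the strict transform of $Y$. After shrinking $\Si'$, independently of $Y$, the
normalizations $\wt C'$ of its members form a smooth projective family with a morphism to
$\wt X$.

\emph{The curves are rational.} Consider the variety of pointed members
$(C',x_1,\dots,x_{n-1})$. Since $n-1<q'$, the general position theorem gives a dense open
subset $\Omega$ of it on which the following holds. The $x_i$ are distinct smooth points of
$C'$ and of $X'$, they span a $\P^{n-2}$, and this space cuts on $C'$ the reduced scheme
$x_1+\dots+x_{n-1}$.

For general points $a_i\in C$ near $p$ we have $(C,a_1,\dots,a_{n-1})\in\Omega$. By Lemma
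\ref{two}(2), this is a limit of points $(C',x_1,\dots,x_{n-1})$ of $\Omega$ such that
$x_i\in Y$ and \eqref{meet} holds. For these, $\langle Y\rangle\cap\langle C'\rangle$ is the
span of the $x_i$. So $Y\cap C'=x_1+\dots+x_{n-1}$ as a scheme, and
$\O(\wt Y)|_{\wt C'}\simeq\O(\sum x_i)$. Hence $\O(\wt Y)$ has degree $n-1$ on the curves of
the family and, by semicontinuity,
\[
\O(\wt Y)|_{\wt C}\simeq\O(a_1+\dots+a_{n-1}).
\]
Varying $a_1$, we find two distinct linearly equivalent points on $\wt C$. Thus
$\wt C\simeq\P^1$.

\emph{The linear system.} Two general points of $\wt X$ are now joined by a rational curve.
So the Albanese variety of $\wt X$ is trivial, and $\operatorname{Pic}\wt X$ is countable.
We may therefore assume that $C$ is general, in the sense of Section 2, for all the spaces
$H^0(\wt X,L)$ at once. The conormal space of $C$ at $p$ is not a countable union of proper
subspaces. So some line bundle $L$ has sections $\sigma_1,\dots,\sigma_r$ whose divisors are
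hypersurfaces $\wt Y$ as above, with linearly independent directions.

Put $Q=H^0(\wt X,L)$. As $L$ has degree $n-1$ on the curves, $q(Q)\le n-1$. By Proposition
\ref{est}(1), $Q_k=0$ for $k\ge2$. So each $\sigma_i$ has a nonzero class in $Q_1$. Near $p$
this class is a multiple of the conormal field of the corresponding germ, so these $r$
classes are independent. Since $Q_1\ne0$, the same proposition gives $q(Q)=n-1$. Therefore
\[
n+r\le\dim Q_0+\dim Q_1=\dim Q\le h_r(n-1)=n+r .
\]
By Remark \ref{finite}, $Q$ maps $\wt X$ onto a nondegenerate variety $X_0\subset\P^{r+n-1}$
of dimension $r+1$. It maps a general member of $\Si'$ onto a rational normal curve of degree
$n-1$.

Now $n$ general points of $X_0$ span a general $\P^{n-1}$. By Bertini's theorem, this space
cuts on $X_0$ an irreducible, generically reduced curve. It contains the rational normal curve
through the $n$ points, so the two curves coincide. Hence $X_0$ has degree $n-1$.
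\end{proof}

\subsection{End of the proof of Theorem \ref{A}}

Composing with $\varphi$, we get a dominant map $\psi:X\dashrightarrow X_0$ which takes a
general $C\in\Si$ onto a general curve section. We use Bertini's theorem in the following form
\cite[Th.~6.3]{Jo}: under a morphism from an irreducible variety to a projective space, a
general linear subspace whose codimension is less than the dimension of the image has
irreducible inverse image. It shows that $C$ is the whole inverse image of the curve section.
So $\Si$ is of minimal type.

Suppose now that $\Si$ has degree at most $q$ and that $\psi$ has degree $d\ge2$. Let
$Y_1,Y_2,\dots$ be the inverse images of general hyperplane sections of $X_0$. Each is
irreducible and is $n$-covered by members of $\Si$; for $r=1$ it is itself a member. By
Proposition \ref{est}(1), $\dim W|_{Y_l}\le h_{r-1}(q(W))$ for every $W\subset V$.

Let $W^l\subset V$ be the space of forms vanishing on $Y_1\cup\dots\cup Y_l$. A general
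$C\in\Si$ meets this union in at least $ld(n-1)\ge ln$ points. So either $W^l=0$ or
$q(W^l)\le q-ln$. Hence
\[
\dim V=\sum_{l\ge0}\dim W^l|_{Y_{l+1}}\le\sum_{l\ge0}h_{r-1}(q-ln)=u_r(q),
\]
against \eqref{hyp}. Thus $\psi$ is birational.\qed

\section{Examples on the thresholds}

\subsection{Introduction}

We prove Theorem \ref{D}. Throughout, $q\ge n$, and $P_1,\dots,P_r$ are polynomials in $t$ of
degree less than $n$.

\subsection{The second bound for $r\ge2$}\label{ex1}

Let $k=2$ if $n\ge3$ and $k=3$ if $n=2$, so that $k(n-1)=e+1$. Consider the curves of
$\C^{r+1}$ given by
\begin{equation}\label{example}
s_i=P_i(t)\quad(i<r),\qquad s_r=P_r(t)+\mu_1^k\,t^n,
\end{equation}
where $\mu_1$ is the coefficient of $t^{n-1}$ in $P_1$. By Lagrange interpolation, exactly one
of them passes through $n$ general points.

Let $W_R$ be the space of Lemma \ref{model}(2). It contains $1,t,\dots,t^q$ and
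$s_1,\dots,s_r$. So it embeds $\C^{r+1}$ in $\P^N$, with $N=\pi'_{r,n}(q)$, and the curves
\eqref{example} become rational normal curves of degree $q$. Let $X$ be the closure of the
image and $\Si$ the family of these curves.

\emph{The family is not of minimal type.} Suppose that it is. At a general $(C,p)$ the map
$\psi$ is a local isomorphism, and the $\P^{n-1}$ which cuts out $\psi(C)$ is transverse to
$X_0$. A suitable hyperplane through this $\P^{n-1}$ pulls back to a germ $s_r=G(t,s')$. This
germ contains an $(r-1)n$-dimensional family of curves of $\Si$ near $C$. Each of them is
determined by its $P'$. So, for all $P'$ in some open set,
\[
\frac{d^n}{dt^n}\,G(t,P'(t))=n!\,\mu_1^k .
\]
Fix $t$, and view both sides as functions of the independent variables $P_i^{(j)}(t)$, $j<n$.
By the chain rule, the left side is a polynomial in $P_1^{(n-1)}(t)=(n-1)!\,\mu_1$ of degree at
most $n/(n-1)$. Since $n/(n-1)<k$, this is a contradiction.

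\emph{If $q\ge e$, there is no other family.} Let $C$ be a general member of an $n$-covering
family of span at most $q$ on $X$. The function $t$ is not constant on $C$, so
$W_R|_C=\langle1,t,\dots,t^q\rangle$. We use the degree $\delta$ from the proof of Lemma
\ref{model}. If $f\in W_R$ is nonzero, then $t^{q-\delta(f)}f\in W_R$, so $f|_C$ is a polynomial
in $t$ of degree at most $\delta(f)$. Apply this to $s_i$ for $i<r$, to $s_r$, and to
$t^{e+1-n}s_r-s_1^k$. For these, $\delta$ equals $n-1$, $n$ and $e$ respectively. It follows
that $C$ is of the form \eqref{example}.

\subsection{The second bound for $r=1$}

Suppose first that $\eps(q)=0$. Embed $\C^2$ by the $u_1(q)$ monomials $t^is^l$ with
$i+ln\le q$. The graphs of the polynomials of degree at most $n$ become rational normal curves of
degree $q$. Keep those whose coefficients lie on a general quadric hypersurface of $\C^{n+1}$.
Two of them pass through $n$ general points. In a family of minimal type, only one does.

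Suppose now that $n\ge3$ and $q+1=kn$. Take the cone in $\P^n$ over an elliptic normal curve of
degree $n$, and embed it by the forms of degree $k$. Then
\[
N+1=1+n+2n+\dots+kn=u_1(q)+1 .
\]
The hyperplane sections of the cone form an $n$-covering family of span $kn-1=q$. This family is
a linear system which maps the surface onto a surface of degree $n$, and not $n-1$. So it is not
of minimal type. This completes the proof of Theorem \ref{D}(1).

\subsection{The threshold of Theorem \ref{B}}

Let $E$ be the affine curve $y^2=t^3-1$. Embed $E\times\C^r$ by the function $y$ together with the
monomials $t^ms^\alpha$ such that $m+(n-1)|\alpha|\le q-1$. Then $N=\pi_{r,n}(q-1)+1$. The curves
$s_i=P_i(t)$ form an $n$-covering family. On each of them the linear forms restrict to
$\langle1,t,\dots,t^{q-1},y\rangle$, so the span is $q$. The variety dominates an elliptic curve,
so it is not rationally connected. This proves Theorem \ref{D}(2).

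\end{document}
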